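\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\ds}{/\!\!/}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Res}{Res}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
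\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Newton bases and canonical free-fermions]{Newton bases, free-fermions, and canonical Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the free-fermion presentation, due to Iwao, Motegi, and Scrimshaw, of the skew refined canonical Grothendieck polynomials and their duals.
We identify its six Jacobi--Trudi determinants as minors of multiplication operators and their inverses in Newton bases, and we correct two of them in a boundary case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Symmetric Grothendieck functions are the K-theoretic counterparts of Schur functions.
They go back to Lascoux and Sch\"utzenberger~\cite{LS82} and to Fomin and Kirillov~\cite{FK94}.
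Buch~\cite{Buch02} described them by set-valued tableaux, and Lam and Pylyavskyy~\cite{LP07} described the dual basis by reverse plane partitions.
Both families admit a refinement with one parameter for each row~\cite{CP21,GGL16}, and also a two-parameter ``canonical'' deformation compatible with conjugation of shapes~\cite{Yel17}.
Hwang \textit{et al.}~\cite{HJKSS1,HJKSS2} found a common generalization, the refined canonical Grothendieck functions $G_{\lambda/\mu}(\xx;\bal,\bbe)$ and their duals $g_{\lambda/\mu}(\xx;\bal,\bbe)$, and proved Jacobi--Trudi formulas for them.

Extending work of Iwao~\cite{Iwao20,Iwao22,Iwao23}, Iwao, Motegi, and Scrimshaw~\cite[Thm.~4.1, Cor.~4.3]{IMS} realized these functions, together with a third family $G_{\lambda\ds\mu}$, as matrix elements of a half-vertex operator between deformed vectors in Fock space.
Their theorem evaluates each of the three matrix elements twice, as a determinant of complete symmetric functions and as a determinant of elementary symmetric functions.
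Each evaluation is an application of Wick's theorem.
The three elementary ones need new expressions for the deformed vectors in terms of holes rather than particles~\cite[Lemma~3.2]{IMS}.
These are obtained by an induction that moves fermions through products of half-vertex operators, and they rely on the stability of the vectors under adding zero parts~\cite[Lemma~3.1]{IMS}.

Our main result is a proof of this theorem (Theorem~\ref{thm:jacobi_trudi}, Corollary~\ref{cor:presentation}) that needs neither the hole expressions nor stability.
Place the parameters $-\alpha_j$ and $\beta_i$ on the boundary steps of a partition in an $\ell\times\ell'$ rectangle.
Reading along the boundary orders these $\ell+\ell'$ interpolation nodes, and so gives a Newton basis of the polynomials of degree less than $\ell+\ell'$.
One computation in Fock space (Proposition~\ref{prop:matrix_elements}) shows that each matrix element is, up to an explicit factor, a minor of a multiplication operator written in two such bases.
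The elementary determinant is the complementary minor of the inverse operator (Proposition~\ref{prop:complementary}), and the ratio of the two prefactors is the determinant of the operator.
Beyond the standard commutation relations for free-fermions, the proof uses only linear algebra.

The proof also shows that the two formulas for $G_{\lambda\ds\mu}$, as printed in the arXiv version of~\cite{IMS}, need a correction in the columns where $\mu_j=0$ or $\mu'_j=0$.
We prove the corrected formulas, and Remark~\ref{rem:correction} gives a counterexample to the printed ones.
The other four formulas are unchanged.

Let us say where the ingredients come from.
Passing between the two Jacobi--Trudi formulas by complementary minors is classical~\cite[Sec.~I.2, I.5]{Macdonald}, and Harnad and Lee~\cite{HL18} carried this out for generalized Schur functions attached to any monic polynomial basis.
The matrix of a multiplication operator in a single Newton basis is Opitz's table of divided differences~\cite{Opitz64}.
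Residue orthogonality for products of linear factors was combined with free-fermions by Bump, Hardt, and Scrimshaw~\cite{BHS24}, who follow Miyaura and Mukaihira.
The conjugation by $e^{H^*(B_\ell)}$ in Proposition~\ref{prop:matrix_elements} is taken from~\cite{IMS}, where the matrix entries are also written as contour integrals.
Our contribution is the choice of Newton bases along the two boundaries, which makes one identity cover all of the cases.
Determinantal formulas for $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$ also have combinatorial proofs, by flagged tableaux~\cite{HJKSS2} and, in the generality of ribbon decompositions, by flows on planar graphs~\cite{AY26}; those proofs start from tableaux instead of Fock space.

The paper has three further sections.
Section~\ref{sec:background} fixes notation and recalls the boson-fermion formalism.
Section~\ref{sec:canonical} expresses the deformed vectors through Newton bases and proves the two propositions.
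Section~\ref{sec:results} states the Jacobi--Trudi formulas and reads them off.

\section{Background}
\label{sec:background}

Fix integers $n,\ell,\ell'\geq 0$ and put $N=\ell+\ell'$.
All partitions have at most $\ell$ rows and at most $\ell'$ columns, are drawn in English convention, and are padded with zeros as needed.
The conjugate of $\lambda$ is $\lambda'$.
Our scalars are
\[
R=\QQ[\![x_1,\dotsc,x_n,\alpha_1,\dotsc,\alpha_{\ell'},\beta_1,\dotsc,\beta_\ell]\!],
\]
and we refer to these indeterminates as the parameters.

\subsection{Supersymmetric functions and residues}

Let $\mcL$ be the ring of formal power series in the parameters with coefficients in $\QQ[w,w^{-1}]$.
For $f\in\mcL$, let $f_k\in R$ be the coefficient of $w^k$, and set $\Res f=f_{-1}$.
Write $\mcL_{\geq 0}$ and $\mcL_{<d}$ for the elements involving only powers $w^k$ with $k\geq 0$ and $k<d$, respectively.
Thus $\Res$ vanishes on $\mcL_{\geq 0}$ and on $\mcL_{<-1}$.

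A \defn{letter} is one of $x_i$, $\bar\alpha_i:=-\alpha_i$, or $\beta_i$.
For a letter $\gamma$, both $1-\gamma w$ and $w-\gamma$ are invertible in $\mcL$, with $(w-\gamma)^{-1}=\sum_{k\geq 0}\gamma^k w^{-k-1}$.
An \defn{alphabet} is a formal $\ZZ$-linear combination $Y=\sum_\gamma m_\gamma\gamma$ of letters.
Define $p_k(Y)=\sum_\gamma m_\gamma\gamma^k$, and define $h_k(Y)$ and $e_k(Y)$, which are zero for $k<0$, by
\[
\Omega(Y;w):=\prod_\gamma(1-\gamma w)^{-m_\gamma}=\sum_k h_k(Y)w^k,
\qquad\qquad
e_k(Y)=(-1)^k h_k(-Y).
\]
Following~\cite{HJKSS1,IMS}, for $k\in\ZZ$ we put
\[
h_k(Y\ds Z)=\sum_{a-b=k}h_a(Y)h_b(Z),
\qquad\qquad
e_k(Y\ds Z)=\sum_{a-b=k}e_a(Y)e_b(Z).
\]
The alphabets we need are $X=x_1+\dots+x_n$, $A_i=\bar\alpha_1+\dots+\bar\alpha_i$, and $B_i=\beta_1+\dots+\beta_i$, where $A_i=B_i=0$ for $i\leq 0$.
For $i$ and $j$ in either order, set
\[
A_{(i,j]}=A_j-A_i,\qquad A_{[i,j]}=A_j-A_{i-1},\qquad A_{[i,j)}=A_{j-1}-A_{i-1},\qquad A_{(i,j)}=A_{j-1}-A_i,
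\]
and likewise for $B$.
Our $Y+Z$ and $Y-Z$ are written $Y\sqcup Z$ and $Y/Z$ in~\cite{IMS}.

\subsection{Free-fermions and Wick's theorem}

The facts in this paragraph are standard; see~\cite{AZ13,MJD00}.
The \defn{free-fermions} $\psi_k,\psi_k^*$ ($k\in\ZZ$) anticommute, except that $\psi_k\psi_k^*+\psi_k^*\psi_k=1$.
They act on Fock space $\mcF$, which contains \defn{shifted vacua} $\ket{m}$ ($m\in\ZZ$) satisfying
\[
\psi_m\ket{m}=\ket{m+1},\qquad\quad \psi_k\ket{m}=0\quad(k<m),\qquad\quad \psi_k^*\ket{m}=0\quad(k\geq m).
\]
The anti-involution $\ast$ exchanges $\psi_k$ with $\psi_k^*$ and kets with bras.
It leaves the value of a matrix element unchanged, and $\langle m|m\rangle=1$.
The \defn{current operators} $a_m=\sum_i\psi_i\psi^*_{i+m}$ ($m\neq 0$) satisfy $a_m^*=a_{-m}$, annihilate every shifted vacuum ket when $m>0$, and obey
\begin{equation}
\label{eq:currents}
[a_m,a_k]=m\delta_{m,-k},\qquad\quad [a_m,\psi_k]=\psi_{k-m},\qquad\quad [a_m,\psi_k^*]=-\psi^*_{k+m}.
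\end{equation}

For an alphabet $Y$, the \defn{Hamiltonians} are
\[
H(Y)=\sum_{k>0}\frac{p_k(Y)}{k}a_k,\qquad\qquad H^*(Y)=\sum_{k>0}\frac{p_k(Y)}{k}a_{-k}.
\]
All operators and vectors below are formal power series in the parameters, so no question of convergence arises.
We have $e^{H(Y)}\ket{m}=\ket{m}$ and $\bra{m}e^{H^*(Y)}=\bra{m}$.
The first relation in~\eqref{eq:currents} gives
\begin{equation}
\label{eq:C}
e^{H^*(B_\ell)}e^{H(X)}e^{-H^*(B_\ell)}=Ce^{H(X)},
\qquad\text{where }
C=\prod_{i=1}^{\ell}\prod_{k=1}^n(1-\beta_ix_k).
\end{equation}

It is convenient to index fermions by elements $u,v\in\mcL$:
\[
\psi[v]=\sum_{k\in\ZZ}v_{-k-1}\psi_{k-\ell},\qquad\qquad \psi^*[u]=\sum_{k\in\ZZ}u_k\psi^*_{k-\ell}.
\]
The anticommutator of $\psi^*[u]$ and $\psi[v]$ is $\Res(uv)$.
By~\eqref{eq:currents}, we have $[a_m,\psi[v]]=\psi[w^mv]$ and $[a_m,\psi^*[u]]=-\psi^*[w^mu]$.
Exponentiating, we obtain
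\begin{equation}
\label{eq:conjugation}
\begin{aligned}
e^{H(Y)}\psi[v]e^{-H(Y)}&=\psi[\Omega(Y;w)v],\\
e^{H^*(Y)}\psi[v]e^{-H^*(Y)}&=\psi[\Omega(Y;w^{-1})v],\\
e^{-H^*(Y)}\psi^*[u]e^{H^*(Y)}&=\psi^*[\Omega(Y;w^{-1})u].
\end{aligned}
\end{equation}

\begin{lemma}[Wick's theorem]
\label{lemma:wick}
Let $u_1,\dotsc,u_r,v_1,\dotsc,v_r\in\mcL$.
If all $u_j$ lie in $\mcL_{\geq 0}$, or all $v_i$ lie in $\mcL_{<0}$, then
\[
\bra{-\ell}\psi^*[u_r]\dotsm\psi^*[u_1]\,\psi[v_1]\dotsm\psi[v_r]\ket{-\ell}=\det\bigl[\Res(u_jv_i)\bigr]_{i,j=1}^r.
\]
\end{lemma}

\begin{proof}
In the first case $\psi^*[u_1]\ket{-\ell}=0$, and we anticommute $\psi^*[u_1]$ to the right end.
In the second case $\bra{-\ell}\psi[v_1]=0$, and we anticommute $\psi[v_1]$ to the left end.
By induction on $r$, the result is the expansion of the determinant along its first column or first row.
\end{proof}

\subsection{Complementary minors}

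Let $M$ be an invertible $N\times N$ matrix over $R$, and let $I,J\subseteq\{1,\dotsc,N\}$ have the same size.
\defn{Jacobi's identity} states that
\begin{equation}
\label{eq:jacobi}
\det M_{I,J}=(-1)^{\sum I+\sum J}\,\det M\,\det\bigl((M^{-1})_{J^c,I^c}\bigr).
\end{equation}
To see this, permute rows and columns so that $I=J=\{1,\dotsc,r\}$.
Then multiply $M$ on the right by $M^{-1}$ with its first $r$ columns replaced by those of the identity, and take determinants.

\section{Canonical free-fermions and Newton bases}
\label{sec:canonical}

\subsection{Deformed vectors and their matrix elements}

We recall the vectors of~\cite[Sec.~3.1]{IMS}.
An arrow over a product indicates the direction in which its index increases:
\begin{align*}
\ket{\lambda}^{[\bal,\bbe]}&=\prod^{\rightarrow}_{1\leq i\leq\ell}\Bigl(e^{H^*(A_{\lambda_i})}\psi_{\lambda_i-i}\,e^{-H^*(\beta_i)}e^{-H^*(A_{\lambda_i})}\Bigr)\ket{-\ell},\\
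{}^{[[\bal,\bbe]]}\bra{\mu}&=\bra{-\ell}\prod^{\leftarrow}_{1\leq j\leq\ell}\Bigl(e^{-H^*(B_j-A_{\mu_j})}\psi^*_{\mu_j-j}\,e^{H^*(B_j-A_{\mu_j})}\Bigr),\\
{}^{[\bal,\bbe]}\bra{\mu}&=\bra{-\ell}\prod^{\leftarrow}_{1\leq j\leq\ell}\Bigl(e^{-H^*(B_{j-1}-A_{\mu_j-1})}\psi^*_{\mu_j-j}\,e^{H^*(B_{j-1}-A_{\mu_j-1})}\Bigr).
\end{align*}
The remaining two vectors are $\ket{\lambda}_{[\bal,\bbe]}=({}^{[\bal,\bbe]}\bra{\lambda})^*$ and ${}_{[\bal,\bbe]}\bra{\mu}=(\ket{\mu}^{[\bal,\bbe]})^*$.
In~\cite{IMS}, the first vector is formed after padding $\lambda$ so that $\lambda_\ell=0$.
We allow every $\ell$, and Theorem~\ref{thm:jacobi_trudi} will show that the matrix elements do not depend on this choice.

A \defn{point} is a pair $(p,q)$ of integers with $0\leq p\leq\ell$ and $0\leq q\leq\ell'$, pictured as the southeast corner of the cell in row $p$ and column $q$.
We attach to it the monic polynomial
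\begin{equation}
\label{eq:Pi}
\Pi_{(p,q)}=\prod_{k=1}^{q}(w-\bar\alpha_k)\prod_{k=p+1}^{\ell}(w-\beta_k)=w^{q+\ell-p}\,\Omega(-A_q-B_{(p,\ell]};w^{-1}).
\end{equation}
For points $c,d$ and $F\in\mcL$, put
\[
K_F(c,d)=\Res\bigl(F\,\Pi_c/\Pi_d\bigr).
\]
We will use $F_+=\Omega(X;w)$, $F_-=\Omega(X;w^{-1})$, and their inverses.

The two bras above differ by a diagonal shift, so we define
\[
(p,q)^\flat=\begin{cases}(p-1,q-1)&\text{if }p,q>0,\\ (p,q)&\text{otherwise.}\end{cases}
\]
To treat them together, let $c\mapsto c^\circ$ be either the identity or $c\mapsto c^\flat$.
Write ${}^\circ\bra{\mu}$ for ${}^{[[\bal,\bbe]]}\bra{\mu}$ in the first case and for ${}^{[\bal,\bbe]}\bra{\mu}$ in the second.
Finally, set
\begin{align*}
D^\circ_{\lambda\mu}(F)&=\det\Bigl[K_F\bigl((j,\mu_j)^\circ,(i-1,\lambda_i)\bigr)\Bigr]_{i,j=1}^{\ell},\\
E^\circ_{\lambda\mu}(F)&=(-1)^{\abs{\lambda}+\abs{\mu}}\det\Bigl[K_{1/F}\bigl((\lambda'_i,i-1),(\mu'_j,j)^\circ\bigr)\Bigr]_{i,j=1}^{\ell'}.
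\end{align*}

\begin{prop}
\label{prop:matrix_elements}
We have
\[
{}^\circ\bra{\mu}e^{H(X)}\ket{\lambda}^{[\bal,\bbe]}=C\,D^\circ_{\lambda\mu}(F_+),
\qquad\qquad
{}^\circ\bra{\mu}e^{H^*(X)}\ket{\lambda}^{[\bal,\bbe]}=D^\circ_{\lambda\mu}(F_-).
\]
\end{prop}

\begin{proof}
Let $u_j=\Pi_{(j,\mu_j)^\circ}\in\mcL_{\geq 0}$ and $v_i=1/\Pi_{(i-1,\lambda_i)}\in\mcL_{<0}$.
We claim that
\begin{equation}
\label{eq:normal_form}
\begin{aligned}
\ket{\lambda}^{[\bal,\bbe]}&=e^{-H^*(B_\ell)}\psi[v_1]\dotsm\psi[v_\ell]\ket{-\ell},\\
{}^\circ\bra{\mu}&=\bra{-\ell}\psi^*[u_\ell]\dotsm\psi^*[u_1]e^{H^*(B_\ell)}.
\end{aligned}
\end{equation}
By~\eqref{eq:conjugation} and~\eqref{eq:Pi}, the $i$-th factor of the ket is $e^{-H^*(B_{[i,\ell]})}\psi[v_i]e^{H^*(B_{[i+1,\ell]})}$, so the product telescopes to the first formula.
The $j$-th factor of the bra can be taken to be
\[
e^{-H^*(B_p-A_q)}\psi^*_{q-p}\,e^{H^*(B_p-A_q)}=e^{-H^*(B_\ell)}\psi^*[u_j]e^{H^*(B_\ell)},
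\qquad\text{where }(p,q)=(j,\mu_j)^\circ.
\]
This is the definition, except that we have replaced $B_{j-1}$ by $B_j$ in those factors of ${}^{[\bal,\bbe]}\bra{\mu}$ with $\mu_j=0$.
The replacement is harmless because these factors come first, and $\bra{-j}e^{-H^*(Y)}\psi^*_{-j}e^{H^*(Y)}=\bra{1-j}$ for every $Y$.
This product also telescopes, which proves~\eqref{eq:normal_form}.

Now insert $e^{H(X)}$ between the two vectors.
By~\eqref{eq:C}, the exponentials in the middle combine to $Ce^{H(X)}$.
Moving $e^{H(X)}$ to the right replaces each $v_i$ by $F_+v_i$, and it then fixes $\ket{-\ell}$.
If we insert $e^{H^*(X)}$ instead, the middle is $e^{H^*(X)}$.
Moving it to the left replaces each $u_j$ by $F_-u_j$, and it then fixes $\bra{-\ell}$.
Lemma~\ref{lemma:wick} applies in both cases.
\end{proof}

\subsection{Duality of Newton bases}

A \defn{path} is a sequence of points $\pi=(\pi_0,\dotsc,\pi_N)$ from $(\ell,0)$ to $(0,\ell')$ with north steps $(p,q)\to(p-1,q)$ and east steps $(p,q)\to(p,q+1)$.
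By~\eqref{eq:Pi}, we have
\[
\Pi_{\pi_a}=(w-\gamma_1)\dotsm(w-\gamma_a),
\]
where $\gamma_1,\dotsc,\gamma_N$ is an ordering of $\bar\alpha_1,\dotsc,\bar\alpha_{\ell'},\beta_1,\dotsc,\beta_\ell$.
We call $\Pi_{\pi_0},\dotsc,\Pi_{\pi_{N-1}}$ the \defn{Newton basis} of $\pi$.
The last polynomial $\Pi=\Pi_{\pi_N}$ is the same for all paths.
For two paths $\pi$ and $\rho$, define
\[
M_{\pi\rho}(F)=\bigl[K_F(\pi_{a-1},\rho_b)\bigr]_{a,b=1}^N,
\qquad\text{and let}\qquad
C'=\prod_{i=1}^{\ell'}\prod_{k=1}^n(1+\alpha_ix_k)^{-1}.
\]

\begin{lemma}
\label{lemma:inverse}
For $F=F_\pm$, the inverse of $M_{\pi\rho}(F)$ is $M_{\rho\pi}(1/F)$.
Moreover, $\det M_{\pi\rho}(F_+)=C'/C$ and $\det M_{\pi\rho}(F_-)=1$.
\end{lemma}

\begin{proof}
First take $\rho=\pi$.
The ratio $\Pi_{\pi_{a-1}}/\Pi_{\pi_b}$ is a polynomial if $a>b$, equals $(w-\gamma_a)^{-1}$ if $a=b$, and lies in $\mcL_{<-1}$ if $a<b$.
Hence $M_{\pi\pi}(1)$ is the identity, $M_{\pi\pi}(F_-)$ is lower unitriangular, and $M_{\pi\pi}(F_+)$ is upper triangular with diagonal entries $\prod_k(1-\gamma_ax_k)^{-1}$.
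This gives both determinants when $\rho=\pi$.

Let $V=\mcL_{\geq 0}/\Pi\mcL_{\geq 0}$ if $F=F_+$, and let $V=\mcL_{<N}/\mcL_{<0}$ if $F=F_-$.
In either case, $F$ and $1/F$ act on the $R$-module $V$ by multiplication.
Also, $V$ is spanned by the polynomials of degree less than $N$.
This is clear in the second case, and in the first we subtract from $u$ the product of $\Pi$ with the $\mcL_{\geq 0}$ part of $u/\Pi$.
So the Newton basis of any path $\rho$ spans $V$.
The functionals $u\mapsto\Res(u/\Pi_{\rho_b})$, for $1\leq b\leq N$, are well-defined on $V$, since $\Pi/\Pi_{\rho_b}$ is a polynomial and $\mcL_{<0}/\Pi_{\rho_b}\subseteq\mcL_{<-1}$.
Because $M_{\rho\rho}(1)$ is the identity, the Newton basis of $\rho$ is a basis of $V$ with these functionals as its coordinates.

Therefore $M_{\pi\rho}(F)$ is the matrix of multiplication by $F$ from the Newton basis of $\pi$ to that of $\rho$, and its inverse is $M_{\rho\pi}(1/F)$.
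The two bases consist of monic polynomials of degrees $0,\dotsc,N-1$, so the change of basis is unitriangular and $\det M_{\pi\rho}(F)=\det M_{\pi\pi}(F)$.
\end{proof}

\begin{prop}
\label{prop:complementary}
We have $C\,D^\circ_{\lambda\mu}(F_+)=C'\,E^\circ_{\lambda\mu}(F_+)$ and $D^\circ_{\lambda\mu}(F_-)=E^\circ_{\lambda\mu}(F_-)$.
\end{prop}

\begin{proof}
Applying $\flat$ to every point of a path gives a path.
Indeed, the endpoints are fixed, and a step is either fixed or translated unless exactly one of its ends has a zero coordinate.
The exceptions are $(p,0)\to(p,1)$ and $(1,q)\to(0,q)$ with $p,q>0$, which become the steps $(p,0)\to(p-1,0)$ and $(0,q-1)\to(0,q)$.

The boundary of $\lambda$ is a path $\rho$.
Its north step in row $i$ is $(i,\lambda_i)\to(i-1,\lambda_i)$, which is step number $\lambda_i+\ell-i+1$, and its east step in column $i$ is $(\lambda'_i,i-1)\to(\lambda'_i,i)$.
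Let $\pi$ be the image under $\circ$ of the boundary of $\mu$.
Let $I$ and $J$ be the sets of step numbers of the north steps of the boundaries of $\mu$ and $\lambda$, respectively.
Then $\sum I+\sum J\equiv\abs{\lambda}+\abs{\mu}\pmod 2$, and from the description of the steps,
\[
\det M_{\pi\rho}(F)_{I,J}=D^\circ_{\lambda\mu}(F),
\qquad\qquad
(-1)^{\abs{\lambda}+\abs{\mu}}\det M_{\rho\pi}(1/F)_{J^c,I^c}=E^\circ_{\lambda\mu}(F).
\]
(In the first equality we transpose and reverse the order of both the rows and the columns.)
Now apply~\eqref{eq:jacobi} and Lemma~\ref{lemma:inverse}.
\end{proof}

\section{Jacobi--Trudi formulas}
\label{sec:results}

It remains to evaluate the entries of $D^\circ_{\lambda\mu}$ and $E^\circ_{\lambda\mu}$.
Write $m_{ij}=\lambda_i-\mu_j-i+j$ and $m'_{ij}=\lambda'_i-\mu'_j-i+j$, and define the alphabets
\begin{align*}
Y_{ij}&=A_{(\mu_j,\lambda_i]}+B_{[i,j]},
&
Y'_{ij}&=A_{(j,i)}+B_{(\lambda'_i,\mu'_j]},
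\\
Z_{ij}&=\begin{cases}A_{[\mu_j,\lambda_i]}+B_{[i,j)}&\text{if }\mu_j>0,\\ Y_{ij}&\text{if }\mu_j=0,\end{cases}
&
Z'_{ij}&=\begin{cases}A_{[j,i)}+B_{(\lambda'_i,\mu'_j)}&\text{if }\mu'_j>0,\\ Y'_{ij}&\text{if }\mu'_j=0,\end{cases}
\\
U_{ij}&=A_{[\lambda_i,\mu_j]}+B_{[j,i)},
&
U'_{ij}&=A_{[i,j)}+B_{(\mu'_j,\lambda'_i)}.
\end{align*}

\begin{thm}[{Jacobi--Trudi formulas; \textit{cf.}~\cite[Thm.~4.1]{IMS}}]
\label{thm:jacobi_trudi}
Let $\lambda$ and $\mu$ be partitions with at most $\ell$ rows and at most $\ell'$ columns.
Then
\begin{subequations}
\begin{align}
{}^{[[\bal,\bbe]]}\bra{\mu}e^{H(X)}\ket{\lambda}^{[\bal,\bbe]}&=C\det\bigl[h_{m_{ij}}(X\ds Y_{ij})\bigr]_{i,j=1}^{\ell}=C'\det\bigl[e_{m'_{ij}}(X\ds Y'_{ij})\bigr]_{i,j=1}^{\ell'},\label{eq:G}\\
{}^{[\bal,\bbe]}\bra{\mu}e^{H(X)}\ket{\lambda}^{[\bal,\bbe]}&=C\det\bigl[h_{m_{ij}}(X\ds Z_{ij})\bigr]_{i,j=1}^{\ell}=C'\det\bigl[e_{m'_{ij}}(X\ds Z'_{ij})\bigr]_{i,j=1}^{\ell'},\label{eq:Gds}\\
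{}_{[\bal,\bbe]}\bra{\mu}e^{H(X)}\ket{\lambda}_{[\bal,\bbe]}&=\det\bigl[h_{m_{ij}}(X+U_{ij})\bigr]_{i,j=1}^{\ell}=\det\bigl[e_{m'_{ij}}(X+U'_{ij})\bigr]_{i,j=1}^{\ell'}.\label{eq:g}
\end{align}
\end{subequations}
All of these expressions are independent of $\ell$ and $\ell'$.
\end{thm}

When $\mu\subseteq\lambda$, the hypothesis is just $\ell\geq\ell(\lambda)$ and $\ell'\geq\lambda_1$, but containment is not required.

\begin{proof}
By Propositions~\ref{prop:matrix_elements} and~\ref{prop:complementary}, the left sides of~\eqref{eq:G} and~\eqref{eq:Gds} equal $CD^\circ_{\lambda\mu}(F_+)=C'E^\circ_{\lambda\mu}(F_+)$, where $\circ$ is the identity and $\flat$, respectively.
Applying $\ast$ to the left side of~\eqref{eq:g} gives ${}^{[\bal,\bbe]}\bra{\lambda}e^{H^*(X)}\ket{\mu}^{[\bal,\bbe]}$, which equals $D^\flat_{\mu\lambda}(F_-)=E^\flat_{\mu\lambda}(F_-)$.

For $c=(p,q)$ and $d=(r,s)$, Equation~\eqref{eq:Pi} yields
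\[
\Pi_c/\Pi_d=w^{-k-1}\Omega(W;w^{-1}),
\qquad\text{where }k=(s-r)-(q-p)-1\text{ and }W=A_{(q,s]}+B_{(r,p]}.
\]
Extracting the coefficient of $w^{-1}$, we find
\begin{align*}
K_{F_+}(c,d)&=h_k(X\ds W),&K_{1/F_+}(c,d)&=(-1)^ke_k\bigl(X\ds(-W)\bigr),\\
K_{F_-}(c,d)&=h_{-k}(X+W),&K_{1/F_-}(c,d)&=(-1)^ke_{-k}(X-W).
\end{align*}
The points that occur give the following values, where the last two matrices have been transposed.
\[
\begin{array}{lllrl}
\toprule
\text{determinant}&c&d&k&W\\
\midrule
D^{\mathrm{id}}_{\lambda\mu}(F_+)&(j,\mu_j)&(i-1,\lambda_i)&m_{ij}&Y_{ij}\\[2pt]
E^{\mathrm{id}}_{\lambda\mu}(F_+)&(\lambda'_i,i-1)&(\mu'_j,j)&m'_{ij}&-Y'_{ij}\\[2pt]
D^{\flat}_{\lambda\mu}(F_+)&(j,\mu_j)^\flat&(i-1,\lambda_i)&m_{ij}&Z_{ij}\\[2pt]
E^{\flat}_{\lambda\mu}(F_+)&(\lambda'_i,i-1)&(\mu'_j,j)^\flat&m'_{ij}&-Z'_{ij}\\[2pt]
D^{\flat}_{\mu\lambda}(F_-)&(i,\lambda_i)^\flat&(j-1,\mu_j)&-m_{ij}&U_{ij}\ \text{ if }\lambda_i>0\\[2pt]
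E^{\flat}_{\mu\lambda}(F_-)&(\mu'_j,j-1)&(\lambda'_i,i)^\flat&-m'_{ij}&-U'_{ij}\ \text{ if }\lambda'_i>0\\
\bottomrule
\end{array}
\]
In each $E$, the signs $(-1)^{m'_{ij}}$ factor out of the rows and columns and cancel $(-1)^{\abs{\lambda}+\abs{\mu}}$.
This proves~\eqref{eq:G} and~\eqref{eq:Gds}.

For~\eqref{eq:g}, it remains to check that the alphabets in the rows with $\lambda_i=0$ are irrelevant.
These are the last rows, and they have $m_{ij}<0$ for $j<i$ and $m_{ii}\leq 0$.
So, for any alphabets, they vanish to the left of the diagonal and have diagonal entry $\delta_{\mu_i,0}$.
Their other entries therefore do not affect the determinant.
The same argument applies to the rows with $\lambda'_i=0$.

Finally, in each line of the theorem the last expression does not involve $\ell$, and the first two do not involve $\ell'$.
\end{proof}

For $\mu\subseteq\lambda$, the determinants in~\eqref{eq:G} and~\eqref{eq:g} are the Jacobi--Trudi formulas of Hwang \textit{et al.}~\cite{HJKSS1,HJKSS2}, whose $\bal$ is the negative of ours.
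Taking these as the definitions of $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$, as is done in~\cite{IMS}, we obtain the free-fermion presentation.

\begin{cor}[{\cite[Cor.~4.3]{IMS}}]
\label{cor:presentation}
For $\xx_n=(x_1,\dotsc,x_n)$, we have
\[
G_{\lambda/\mu}(\xx_n;\bal,\bbe)={}^{[[\bal,\bbe]]}\bra{\mu}e^{H(X)}\ket{\lambda}^{[\bal,\bbe]},
\qquad
g_{\lambda/\mu}(\xx_n;\bal,\bbe)={}_{[\bal,\bbe]}\bra{\mu}e^{H(X)}\ket{\lambda}_{[\bal,\bbe]}.
\]
\end{cor}

The function $G_{\lambda\ds\mu}(\xx_n;\bal,\bbe)$ is by definition the matrix element in~\eqref{eq:Gds}.

\begin{remark}
\label{rem:correction}
In the arXiv version of~\cite[Thm.~4.1]{IMS}, the first cases of $Z_{ij}$ and $Z'_{ij}$ are used in every column.
This agrees with~\eqref{eq:Gds} when $\mu_\ell>0$ and $\mu'_{\ell'}>0$, respectively, but it fails in general.
For $\lambda=\mu=\emptyset$ the matrix element is $1$, whereas for $\ell=\ell'=1$ the two printed formulas give $C$ and $C'$.
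The reason is that the shifted point $(j-1,-1)$ leaves the rectangle, so that the corresponding $u_j$ is no longer a polynomial and Lemma~\ref{lemma:wick} does not apply.
The same effect at $\mu_j=0$ is noted for a different determinant in~\cite[Rem.~4.11]{IMS}.
\end{remark}

\begin{ex}
Let $\lambda=(1,1)$, $\mu=(1)$, $\ell=2$, $\ell'=1$, and $X=x$.
The first determinant in~\eqref{eq:Gds} gives
\[
G_{\lambda\ds\mu}=\frac{(1-\beta_1x)(1-\beta_2x)}{(1+\alpha_1x)^2}
\det\begin{bmatrix}1&\dfrac{x^2}{(1-\beta_1x)(1-\beta_2x)}\\[10pt] -(\alpha_1+\beta_1)&\dfrac{x}{1-\beta_2x}\end{bmatrix}
=\frac{x}{1+\alpha_1x}.
\]
The second gives $(1+\alpha_1x)^{-1}e_1\bigl(x\ds(-B_2)\bigr)$, which is the same.
\end{ex}

\end{document}
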